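\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rev}{\mathrm{REV}}
\newcommand{\BSF}{\mathrm{BSF}}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}

\title{Optimal Revenue in the Single-Item Online Auction,\\ with and without Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers one item to $n$ strategic bidders who arrive in random order. In 2004, Hajiaghayi, Kleinberg and Parkes gave a strategyproof auction that earns $1/4$ of the second-highest value, and showed that no auction earns more than $2/3$ of it. Balkanski, Gkatzelis, Tan and Zhu later added a prediction of the highest value. They obtained consistency $\alpha$ with robustness $(1-\alpha^2)/4$ and proved this optimal within a restricted family of auctions. Both auctions only ever charge an earlier bid or the prediction, which leaves the following question.

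\medskip
\emph{Can a seller who is free to post any price earn more?}
\medskip

We show that the answer is no in both settings. Without a prediction, the optimal ratio is exactly $\lfloor n^2/4\rfloor/(n(n-1))$ for every $n$, even when values are i.i.d.\ from an unknown distribution. With a prediction, we determine the optimal trade-off among all strategyproof auctions for every $n$, and it converges to $(1-\alpha)(1+\alpha)/4$. The proofs use a distinction between small and large gaps against the seller. A similar distinction, which Braun and Sarkar used to beat $1/\e$ in the secretary problem, shows that knowing one additive gap raises the guarantee to $4/9$.
\end{abstract}

\section{Introduction}

The single-item online auction of \citet{HKP04} is the revenue counterpart of the secretary problem. Bidders with private values $w_1\ge w_2\ge\dots\ge w_n$ arrive in random order and stay for a limited time. The seller has one item and must make truthful reporting a dominant strategy. Her benchmark is $w_2$, the revenue of the offline Vickrey auction. She can earn $w_2/4$ by observing half of the bidders and then asking for the highest bid seen so far. \citet{HKP04} also proved that no auction guarantees more than $\frac23 w_2$. To our knowledge, the optimal ratio has been open since then.

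The same question appears once the seller has a prediction of $w_1$. For $\alpha\in[0,1]$, \citet{BGTZ24} earn $\alpha w_1$ when the prediction is correct and $\frac{1-\alpha^2}{4}w_2$ regardless of its quality. Their matching impossibility result covers a family of auctions whose prices are taken from the prediction and the earlier bids. It leaves open what other auctions can achieve.

Other auctions do have additional power, because revenue is not an ordinal quantity and is not bounded by $w_2$. If $w_1\ge Mw_2$, then asking for $M$ times the best bid of the first half earns at least $Mw_2/4$. If $w_1$ and $w_2$ are nearly equal, then a small discount sells to the later of the two in either order, which earns almost $w_2/2$. So a large gap at the top helps the seller, and so does a very small one. This suggests the question we study.

\medskip
\emph{Can the seller exploit the gaps between values to earn more than a quarter of $w_2$?}
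\medskip

For the secretary problem, \citet{BS24} gave a positive answer to a question of this kind. Their algorithm is told one additive gap $c=w_1-w_k$ and uses the larger of $c$ and the best-so-far weight as its threshold. A large gap filters out poor elements, while a small gap certifies that the runner-up is valuable. Either way the algorithm beats $1/\e$. We show that this case distinction also applies to revenue. It beats $1/4$ when the seller is told a gap. When she is not, there are instances on which every price fails.

\subsection{Our Results and Techniques}

We prove three results. In Section~\ref{sec:nopred}, we settle the problem without predictions.

\begin{theorem}[Theorem~\ref{thm:nopred}, simplified form]
The largest fraction of $w_2$ that a strategyproof auction can guarantee is $\frac{\lfloor n^2/4\rfloor}{n(n-1)}=\frac14+O(\frac1n)$. This remains true for i.i.d.\ values from an unknown distribution.
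\end{theorem}

In Section~\ref{sec:RC}, we show that the trade-off of \citet{BGTZ24} is optimal among all auctions.

\begin{theorem}[Theorem~\ref{thm:RC}, simplified form]
Every strategyproof auction with consistency $\alpha$ has robustness at most $\frac{n}{n-1}\cdot\frac{1-\alpha^2}{4}$.
\end{theorem}

Both impossibility results apply to randomized auctions that are only truthful in expectation, and to bidders who cannot lie about time. In Section~\ref{sec:gap}, we show that one gap removes the barrier.

\begin{theorem}[Theorem~\ref{thm:gap}, simplified form]
Given $c=w_1-w_k$ for an unknown $k\ge2$, a strategyproof auction earns at least $\frac49w_2$.
\end{theorem}

Our hard instances have one small gap, between the two highest values, and all other gaps are large and of unpredictable size. We call the two highest bidders \emph{twins}. The first twin is separated from the history by a large gap, so the seller cannot guess a price that extracts anything from her. The second twin is within a small gap of the history and can be charged. However, any price that she might accept is also accepted by every bidder of a higher order of magnitude, and such a bidder would take the item almost for free. This bounds revenue by allocation probabilities alone. Ramsey's theorem then turns the auction into a stopping rule that only makes comparisons. The rule has to stop at the best bidder after the second best has passed.

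With a prediction, the stopping rule also sees how many bids have exceeded the prediction, and it can adapt to this count. Here the side information enters like one more observed weight, as it does in the threshold of \citet{BS24}. We let the prediction be the best of $m$ virtual bidders who came before the real ones. The count then becomes useless. Each choice of $m$ gives one linear inequality between consistency and robustness, and these inequalities describe the optimal trade-off.

\subsection{Additional Related Work}

\emph{Online auctions.} With unlimited supply, the optimal ratio against the best single price with at least two buyers was placed between $4$ and $4.12$ by \citet{KP13} and \citet{CGL15}. That benchmark equals $2w_2$ for two bidders, so the lower bound of \citet{KP13} says that at most $w_2/2$ can be earned when $n=2$. We recover this as the first case of Theorem~\ref{thm:nopred}. The further factor of two for large $n$ comes from having only one item. \citet{GMT26} study consumer utility in random order with predictions.

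\emph{Secretary problems with predictions.} Several kinds of advice have been considered for the objective of maximizing the selected weight \citep{AGKK20,DLPV21,FY24}, and optimal trade-offs for some of them were found recently \citep{LP26,OR26}. With that objective, selecting the best element is always a success. For revenue, it may be worth nothing.

\emph{Tools from earlier work.} Equal-revenue distributions are a standard source of lower bounds for competitive auctions \citep{GHKS04}. The use of Ramsey's theorem to obtain comparison-based algorithms is due to \citet{MSM85}, and was applied to optimal stopping by \citet{CDFS19}. Our stopping problem is closely related to selecting the second-best candidate, whose value also tends to $1/4$ \citep{Rose82}. The constraints in Lemma~\ref{lem:record} are those of the secretary linear program of \citet{BJS14}. Training samples that precede the candidates appear in \citet{CS81}, and priors under which the number of observations is irrelevant were studied by \citet{BrS90}.

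\section{Preliminaries}\label{sec:prelim}

An adversary chooses $n\ge2$ time intervals and values $w_1\ge\dots\ge w_n\ge0$. The values are matched to the intervals uniformly at random, and each pair forms a bidder. A bidder may report any value, any departure time, and any arrival time not before her true one. She benefits from the item only if she receives it during her true interval. The auction knows $n$ and sees each report at the reported arrival time. It is \emph{strategyproof} if, for all fixed reports of the others, the truth maximizes a bidder's expected utility and makes it non-negative. All auctions are assumed measurable, and $\Rev$ denotes the total payment.

An auction is \emph{$\rho$-competitive} if $\Ex{\Rev}\ge\rho w_2$ on every instance. In the \emph{i.i.d.\ model}, the values are drawn independently from a bounded distribution that the auction does not know, and we only require $\Ex{\Rev}\ge\rho\,\Ex{w_2}$ for each such distribution. This requirement is weaker, since i.i.d.\ values are in random order given their multiset. An auction that receives a prediction $\hat w$ is \emph{$\alpha$-consistent} if $\Ex{\Rev}\ge\alpha w_1$ whenever $\hat w=w_1$. It is \emph{$\rho$-robust} if it is $\rho$-competitive for every $\hat w$. Instances with equal values show that $\rho\le1$. We write $Q(N)=\lfloor N^2/4\rfloor$, which is the maximum of $t(N-t)$ over integers $t$.

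\medskip
We describe our auctions by \emph{price rules}. A price rule computes $p_0,\dots,p_{n-1}\in[0,\infty]$, where $p_j$ depends only on the side information, on random bits, and on the bids of the first $j$ bidders to depart. Let $\BSF(j)$ be the highest of these bids, with $\BSF(0)=0$. For disjoint intervals, we simply offer $p_j$ to bidder $j+1$. The next lemma handles overlapping intervals. Its construction follows \citep{HKP04,BGTZ24}, and we prove it in Appendix~\ref{app:prices}.

\begin{lemma}\label{lem:prices}
Every price rule is implemented by a strategyproof auction with the following property. If the bidder who departs in position $j+1$ has value at least $p_j$, then $\Rev\ge\min(p_0,\dots,p_j)$.
\end{lemma}

For the impossibility results, we fix the disjoint intervals $[i-\frac12,i]$ for $i=1,\dots,n$, and write $v_i$ for the value in interval $i$. The probability that bidder $i$ receives the item in her interval is a function $x_i(\hat w;v_1,\dots,v_i)$, and $\sum_i x_i\le1$ for all bids. Fix all bids but hers, and let $x(v)$ be this probability as a function of her own bid. By Myerson's lemma \citep{Mye81} and non-negativity of utility, $x$ is non-decreasing and her expected payment is at most
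\begin{equation}\label{eq:pay}
\pay(v)=v\,x(v)-\int_0^v x(z)\,dz .
\end{equation}
We also use Ramsey's theorem \citep{Ram30}: if the $r$-element subsets of an infinite set are colored with finitely many colors, then some infinite subset has all its $r$-element subsets in one color.

\section{Selling Without a Prediction}\label{sec:nopred}

We begin with a seller who has no side information. The following is a version of the auction of \citet{HKP04}.

\begin{algorithm}[h]
\caption{Sample and Post}\label{alg:half}
\begin{algorithmic}
\STATE For $j<\lfloor n/2\rfloor$: \quad $p_j=\infty$
\STATE For $j\ge\lfloor n/2\rfloor$: \quad $p_j=\BSF(j)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:nopred}
Let $r_n=Q(n)/(n(n-1))$. Algorithm~\ref{alg:half} is $r_n$-competitive. No strategyproof auction is $\rho$-competitive for any $\rho>r_n$, even in the i.i.d.\ model.
\end{theorem}

The impossibility result rests on three lemmas. We state them for auctions that receive a prediction, so that we can use them again in Section~\ref{sec:RC}. An auction without a prediction just ignores it.

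Fix $H\ge9$ and let $\delta=2(1+\ln H)/H$. Then $\delta\ge 6/H$, and $\delta\to0$ as $H\to\infty$. Let $X\in[1,H]$ have the equal-revenue distribution, $\Pr{X\ge z}=1/z$ for $z\in[1,H]$. For each \emph{level} $\ell\in\mathbb N$, draw a \emph{base}
\[
b_\ell=\e^{H(\ell+U_\ell/2)},\qquad\text{where the $U_\ell$ are independent and uniform on }[0,1].
\]
A \emph{bidder of level $\ell$} has value $b_\ell X$ for a fresh copy of $X$. Bidders of the same level share their base. A \emph{prediction of level $\ell$} is the number $\e^{H\ell}$. Since $H^2\le\e^{H/2}$,
\begin{equation}\label{eq:sep}
\e^{H\ell}\ \le\ b_\ell\ \le\ b_\ell X\ \le\ b_\ell H\ \le\ \e^{H(\ell+1)}/H .
\end{equation}
Thus gaps are small within a level and large between levels.

The first lemma is a case distinction on the gap. We apply part (i) to a bidder whose level has been seen before, and part (ii) to a bidder whose level has not.

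\begin{lemma}\label{lem:gap}
Let $x\colon[0,\infty)\to[0,1]$ be a fixed non-decreasing function, and define $\pay$ by \eqref{eq:pay}.
\begin{itemize}
\item[(i)] For every fixed $b>0$, we have $\Ex{\pay(bX)/b}\le x(bH)$.
\item[(ii)] For every level $\ell$, we have $\Ex{\pay(b_\ell X)/b_\ell}\le\delta$.
\end{itemize}
\end{lemma}

The second lemma replaces the auction by an \emph{ordinal rule}. This is a randomized rule that sees only the relative order of the prediction and the bids so far, all of them distinct, and may stop at the current bidder once. Suppose that the bidders arrive in random order and exactly $k\in\{0,\dots,n\}$ of them are above the prediction. Define
\begin{align*}
B_k&=\Pr{\text{the rule stops at the best bidder}},\\
S_k&=\Pr{\text{the rule stops at the best bidder, and the second best arrived before her}}.
\end{align*}
Now take distinct levels $\lambda_0,\dots,\lambda_n$ with $\lambda_1>\dots>\lambda_n$, and let $k$ be the number of them that exceed $\lambda_0$. The corresponding \emph{twin instance} has a prediction of level $\lambda_0$ and bidders of levels $\lambda_2,\lambda_2,\lambda_3,\dots,\lambda_n$ in random order. In other words, the best bidder is moved down from level $\lambda_1$ to the level of the runner-up.

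\begin{lemma}\label{lem:ordinal}
For every strategyproof auction, there are an infinite set $A$ of levels and an ordinal rule with the following properties.
\begin{itemize}
\item[(i)] Every twin instance with $\lambda_0,\dots,\lambda_n\in A$ satisfies $\Ex{\Rev/b_{\lambda_2}}\le2S_k+2\delta$.
\item[(ii)] If the auction is $\alpha$-consistent, then $\alpha\le B_1-B_0+\delta$.
\end{itemize}
\end{lemma}

The third lemma solves the stopping problem. The parameter $m$ is zero in this section.

\begin{lemma}\label{lem:record}
Let $0\le j\le N$ be integers and let $m\ge0$. Suppose that non-negative numbers $s_j,\dots,s_N$ and $y_{j+1},\dots,y_N$ satisfy $y_i\le s_{i-1}$ and $s_i\le s_{i-1}-y_i/i$ for all $j<i\le N$. Then
\[
\sum_{i=j+1}^N\Big((i-1)y_i+m(s_{i-1}-y_i)\Big)\le s_j\cdot\max_{t\in\{j,\dots,N\}}\big(t(N-t)+m(t-j)\big).
\]
\end{lemma}

We prove the lemmas in this order.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
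The variable $X$ has density $z^{-2}$ on $[1,H)$ and an atom of mass $1/H$ at $H$. Hence
\[
\Ex{X\,x(bX)}=x(bH)+\int_1^H\frac{x(bz)}{z}\,dz,\qquad
\Ex{\int_0^X x(bz)\,dz}=\int_0^1x(bz)\,dz+\int_1^H\frac{x(bz)}{z}\,dz .
\]
Subtracting gives
\begin{equation}\label{eq:ER}
\Ex{\pay(bX)/b}=\int_0^1\big(x(bH)-x(bz)\big)\,dz ,
\end{equation}
which proves (i).

For (ii), let $g(u)=x(\e^u)$. As $g$ is non-decreasing with values in $[0,1]$, we have $\int_{\mathbb R}(g(u+a)-g(u))\,du\le a$ for all $a\ge0$. The variable $\ln b_\ell$ is uniform on an interval of length $H/2$. For $z\in(0,1]$, it follows that
\[
\Ex{x(b_\ell H)-x(b_\ell z)}\le\frac2H\ln\frac Hz .
\]
We insert this into \eqref{eq:ER} and use $\int_0^1\ln(H/z)\,dz=1+\ln H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ordinal}]
For distinct levels $\ell_0,\dots,\ell_i$ with $1\le i\le n$, let
\[
\xi(\ell_0;\ell_1,\dots,\ell_i)=\Ex{x_i(\e^{H\ell_0};v_1,\dots,v_i)},
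\]
where $v_h$ is the value of a bidder of level $\ell_h$. The expectation includes the bases. Fix $i$ and a relative order $\sigma$ of $i+1$ objects. Color each set of $i+1$ levels by $\lfloor H\xi\rfloor$, where the levels are inserted into $\xi$ in the order $\sigma$. We apply Ramsey's theorem to these finitely many colorings, one after another. This yields an infinite set $A$ and numbers $\bar\xi(\sigma)\ge0$ such that
\begin{equation}\label{eq:ramsey}
\bar\xi(\sigma)\le\xi(\ell_0;\ell_1,\dots,\ell_i)\le\bar\xi(\sigma)+1/H
\end{equation}
whenever $\ell_0,\dots,\ell_i\in A$ are in relative order $\sigma$.

Consider any relative order of the prediction and all $n$ bids, and let $\sigma_i$ be its restriction to the prediction and the first $i$ bids. Realizing it by levels in $A$ and using $\sum_ix_i\le1$ shows that $\sum_i\bar\xi(\sigma_i)\le1$. So we can define an ordinal rule that, if it reaches step $i$, stops with probability $\bar\xi(\sigma_i)/(1-\sum_{h<i}\bar\xi(\sigma_h))$, where $0/0=0$. Given the order, this rule stops at step $i$ with overall probability $\bar\xi(\sigma_i)$.

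\paragraph{Part (i).} Write $b=b_{\lambda_2}$ and condition on the arrival order. We split $\Ex{\Rev/b}$ into three contributions.

The bidders of lower levels have values at most $b/H$ by \eqref{eq:sep}. Since $\pay(v)\le vx(v)$ and $\sum_ix_i\le1$, they contribute at most $1/H$ in total.

The first twin sees a prediction and earlier bids that are independent of her base and her copy of $X$. After conditioning on them, Lemma~\ref{lem:gap}(ii) bounds her contribution by $\delta$.

Let the second twin be in position $i$. Condition on the bases and the earlier bids. By Lemma~\ref{lem:gap}(i), she contributes at most $x_i(\hat w;v_1,\dots,v_{i-1},bH)$. By monotonicity and \eqref{eq:sep}, this does not decrease if we replace $bH$ by the value of a bidder of level $\lambda_1$. After this replacement the first $i$ levels are distinct. Taking expectations and using \eqref{eq:ramsey}, her contribution is at most $\bar\xi(\sigma)+1/H$. Here $\sigma$ is the order of the prediction and the first $i$ bids when the first twin is treated as the second-best bidder and the second twin as the best.

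The order defined in this way is uniform among those in which the best bidder comes after the second best. This event has probability $1/2$, so $\bar\xi(\sigma)$ averages to $2S_k$. Altogether, $\Ex{\Rev/b}\le2S_k+\delta+2/H\le2S_k+2\delta$.

\paragraph{Part (ii).} Choose levels $\lambda^+>\lambda_0>\lambda^->\lambda_2>\dots>\lambda_n$ in $A$. Let $\hat w=\e^{H\lambda_0}$. Take one bidder of value exactly $\hat w$ and bidders of levels $\lambda_2,\dots,\lambda_n$, so that the prediction is correct. The latter bidders pay at most $\hat w/H$ in total in expectation.

Let $x$ be the allocation function of the best bidder, given the earlier bids. Let $v^+$ and $v^-$ be the values of additional bidders of levels $\lambda^+$ and $\lambda^-$. Since $v^+\ge\hat w$ and $v^-\le\hat w/H$,
\[
\frac{\pay(\hat w)}{\hat w}\le x(\hat w)-\Big(1-\frac1H\Big)x\Big(\frac{\hat w}{H}\Big)\le x(v^+)-x(v^-)+\frac1H .
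\]
By \eqref{eq:ramsey}, averaging over the values and the order gives $\Ex{x(v^+)}\le B_1+1/H$ and $\Ex{x(v^-)}\ge B_0$. Therefore $\alpha\le B_1-B_0+3/H\le B_1-B_0+\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:record}]
Let $\Psi_i=\max_{t\in\{i,\dots,N\}}\big(t(N-t)+m(t-i)\big)$. Then $\Psi_i\ge i(N-i)\ge0$. We claim that for $1\le i\le N$,
\begin{equation}\label{eq:bellman}
m+\Psi_i\le\Psi_{i-1}\qquad\text{and}\qquad i-1+\Big(1-\frac1i\Big)\Psi_i\le\Psi_{i-1}.
\end{equation}
The first inequality follows by restricting the maximum in $\Psi_{i-1}$ to $t\ge i$. For the second, suppose that $2i\ge N+m$. Then the maximum in $\Psi_i$ is attained at $t=i$. The left-hand side equals $(i-1)(N-i+1)$, which is the term $t=i-1$ of $\Psi_{i-1}$. If instead $2i<N+m$, then $\Psi_i/i\ge N-i>i-m$. The left-hand side is then at most $m+\Psi_i$, and the first inequality applies.

Using $s_i\le(s_{i-1}-y_i)+(1-\frac1i)y_i$ and \eqref{eq:bellman}, we obtain
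\[
(i-1)y_i+m(s_{i-1}-y_i)+\Psi_is_i\le y_i\Psi_{i-1}+(s_{i-1}-y_i)\Psi_{i-1}=\Psi_{i-1}s_{i-1}.
\]
Summing over $i=j+1,\dots,N$ proves the lemma.
\end{proof}

To apply Lemma~\ref{lem:record} to an ordinal rule, suppose that the first $i-1$ bids are below the prediction and in uniformly random relative order. In this situation, define:
\begin{itemize}
\item $s_{i-1}$, the probability that the rule has not stopped before step $i$ (for $1\le i\le n+1$);
\item $y_i$, the probability that it stops at step $i$ if bid $i$ is the highest so far but below the prediction;
\item $z_i$, the probability that it stops at step $i$ if bid $i$ is above the prediction.
\end{itemize}
Then $s_0=1$ and $y_i,z_i\le s_{i-1}$. In a random order, bid $i$ is the highest so far with probability $1/i$, independently of the order of the earlier bids. Hence $s_i\le s_{i-1}-y_i/i$. Conditioning on the positions of the two best bidders gives
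\begin{equation}\label{eq:BS}
nB_0=\sum_{i=1}^ny_i,\qquad nB_1=\sum_{i=1}^nz_i,\qquad n(n-1)S_0=\sum_{i=1}^n(i-1)y_i .
\end{equation}
In particular, Lemma~\ref{lem:record} with $N=n$ and $j=m=0$ shows that every ordinal rule has $S_0\le r_n$.

\begin{proof}[Proof of Theorem~\ref{thm:nopred}]
With probability $\lfloor n/2\rfloor\lceil n/2\rceil/(n(n-1))=r_n$, the second-best bidder is among the first $\lfloor n/2\rfloor$ to depart and the best is not. In this case, all finite prices of Algorithm~\ref{alg:half} before the best bidder departs equal $w_2$. Lemma~\ref{lem:prices} then gives $\Rev\ge w_2$.

Conversely, consider a strategyproof auction that is $\rho$-competitive in the i.i.d.\ model. Fix $K\ge2$ and $H\ge9$, and apply Lemma~\ref{lem:ordinal}. Choose a set $L$ of $K$ levels in $A$, and two more levels $\lambda_0>\lambda_1$ in $A$ above all of them. Let $b$ be the base of the top level of $L$. Each bidder picks her level independently and uniformly from $L$. For every outcome of the bases, the values are i.i.d.\ from a bounded distribution. We apply the guarantee to this distribution, divide by $b$, and average over the bases.

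The minimum of two independent copies of $X$ has mean $1+\int_1^Hz^{-2}\,dz=2-1/H$. Considering only the event that exactly two bidders have the top level, we get
\[
\Ex{\Rev/b}\ge\rho\,\Ex{w_2/b}\ge\rho\binom n2\frac1{K^2}\Big(1-\frac1K\Big)^{n-2}\Big(2-\frac1H\Big).
\]
For an upper bound, condition on the multiset of levels. There are three cases.
\begin{itemize}
\item At most one bidder has the top level. The first two estimates in the proof of Lemma~\ref{lem:ordinal}(i) bound the expectation of $\Rev/b$ by $1/H+\delta\le2\delta$.
\item Exactly two bidders have the top level, and the other levels are distinct. This has probability at most $\binom n2/K^2$. It is a twin instance with $k=0$, so the bound is $2S_0+2\delta\le2r_n+2\delta$.
\item Otherwise, three bidders have the top level, or two have it and two others share a level. This has probability at most $n^4/K^3$. Each top-level bidder contributes at most $1$ by Lemma~\ref{lem:gap}(i), so the bound is $n+2\delta$.
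\end{itemize}
Consequently,
\[
\rho\binom n2\frac1{K^2}\Big(1-\frac1K\Big)^{n-2}\Big(2-\frac1H\Big)\le2r_n\binom n2\frac1{K^2}+\frac{n^5}{K^3}+2\delta .
\]
This inequality no longer refers to $A$ or to the ordinal rule. We let $H\to\infty$, multiply by $K^2$, and then let $K\to\infty$. The result is $\rho\le r_n$.
\end{proof}

\section{The Optimal Trade-off with a Prediction}\label{sec:RC}

We now give the seller a prediction $\hat w$ of $w_1$. Algorithm~\ref{alg:three} is the three-phase rule of \citet{BGTZ24}. The robust algorithm of \citet{BS24} has the same shape, with a predicted gap in place of $\hat w$. The new part of this section is that no auction does better.

\begin{algorithm}[h]
\caption{Three Phases}\label{alg:three}
\begin{algorithmic}
\STATE \textbf{Input:} Prediction $\hat w$, integer $0\le t\le n/2$
\STATE For $j<t$: \quad $p_j=\infty$
\STATE For $t\le j<n-t$: \quad $p_j=\max(\BSF(j),\hat w)$
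\STATE For $j\ge n-t$: \quad $p_j=\BSF(j)$
\end{algorithmic}
\end{algorithm}

Let $f_n$ be the piecewise linear function through the points
\[
(\alpha_t,\rho_t)=\Big(1-\frac{2t}{n},\ \frac{t(n-t)}{n(n-1)}\Big),\qquad t=0,1,\dots,\lceil n/2\rceil .
\]
These points lie on the concave parabola $\frac{n}{n-1}\cdot\frac{1-\alpha^2}{4}$. Hence $f_n$ is at most this parabola on $[0,1]$, and $f_n(\alpha)\to(1-\alpha^2)/4$ as $n\to\infty$.

\begin{theorem}\label{thm:RC}
Let $\alpha\in[0,1]$. A strategyproof auction that is $\alpha$-consistent and $\rho$-robust exists if and only if $\rho\le f_n(\alpha)$.
\end{theorem}

For the impossibility, we need one lemma for a prediction that is too high and one for a prediction that is too low. Both concern an arbitrary ordinal rule, with $s_i,y_i,z_i$ as in Section~\ref{sec:nopred}.

\begin{lemma}\label{lem:over}
For every integer $0\le m\le n$,
\[
n(n-1)S_0+m\sum_{i=1}^n(s_{i-1}-y_i)\le Q(n+m).
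\]
\end{lemma}

\begin{lemma}\label{lem:under}
For every integer $1\le m\le n$,
\[
n(n-1)\min_{2\le k\le n}S_k-m\sum_{i=1}^n(s_{i-1}-z_i)\le Q(n-m).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:over}]
By \eqref{eq:BS} and Lemma~\ref{lem:record} with $N=n$ and $j=0$, the left-hand side is at most $\max_tt(n+m-t)\le Q(n+m)$.
\end{proof}

The second proof has to deal with rules that adapt to the number of bids above the prediction. This is where the virtual bidders enter.

\begin{proof}[Proof of Lemma~\ref{lem:under}]
Let $N=n+m$, and arrange $N$ distinct numbers in uniformly random order. The first $m$ are virtual, and their maximum is the prediction. The remaining $n$ are the bids, so bidder $j$ has position $m+j$. We use the standard fact that the rank of position $t$ among the first $t$ positions is uniform on $\{1,\dots,t\}$, independently for different $t$. We call position $t$ a \emph{record} if this rank is $1$.

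Let $k$ be the number of bids above the prediction. Given $k$, the bids are in uniformly random order. Moreover, $k\ge2$ holds exactly when the two largest numbers are bids. Let $W$ be the event that $k\ge2$ and the rule stops at the best bidder after the second best has passed. Then
\begin{equation}\label{eq:Wlow}
\Pr{W}\ge\frac{n(n-1)}{N(N-1)}\min_{2\le k\le n}S_k .
\end{equation}

For an upper bound, let $F_j$ be the event that bidder $j$ is the first one above the prediction. It requires that the best of the first $m+j-1$ positions is virtual and that position $m+j$ is a record. Hence
\[
\Pr{F_j}=\frac{m}{(m+j-1)(m+j)} .
\]
Given $F_j$, the first $j-1$ bids are below the prediction and in uniformly random order. So the rule gets past bidder $j$ with probability $u_j:=s_{j-1}-z_j\in[0,1]$.

Condition on $F_j$. For $t\ge m+j$, let $s'_t$ be the probability that the rule has not stopped by position $t$. For $t>m+j$, let $y'_t$ be the probability that it stops at position $t$, given that $t$ is a record. The event $F_j$ depends only on the order of the first $m+j$ positions. Therefore $s'_{m+j}=u_j$, $y'_t\le s'_{t-1}$ and $s'_t\le s'_{t-1}-y'_t/t$.

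The event $W$ requires the rule to stop at a record $t$, and $t>m+j$ because the second-best bidder is above the prediction and came earlier. It also requires every later position to have rank at least $3$ on arrival. This last condition is independent of the past and has probability $\prod_{h=t+1}^N(1-\frac2h)=\frac{t(t-1)}{N(N-1)}$. Applying Lemma~\ref{lem:record} with its parameter $m$ set to zero, we get
\[
N(N-1)\Pr{W\mid F_j}\le\sum_{t=m+j+1}^N(t-1)y'_t\le u_j\Phi_j,
\qquad\text{where }\Phi_j=\max_{t\in\{m+j,\dots,N\}}t(N-t).
\]
Put $\gamma_j=\Pr{F_j}\Phi_j$. Since $W$ implies one of the events $F_j$, inequality \eqref{eq:Wlow} yields
\[
n(n-1)\min_{2\le k\le n}S_k\le\sum_{j=1}^n\gamma_ju_j\le m\sum_{j=1}^nu_j+\sum_{j=1}^n\max(\gamma_j-m,0).
\]

It remains to evaluate the last sum. Let $T=\lceil N/2\rceil$ and $J=T-m=\lceil(n-m)/2\rceil$. For $j\le J$, we have $\Phi_j=T(N-T)\ge T(T-1)\ge(m+j)(m+j-1)$, and so $\gamma_j\ge m$. For $j>J$, we have $\Phi_j=(m+j)(N-m-j)$, and so $\gamma_j=m\frac{N-m-j}{m+j-1}\le m$. Finally, $\sum_{j\le J}\Pr{F_j}$ telescopes to $1-m/T=J/T$. Thus the last sum equals
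\[
T(N-T)\cdot\frac JT-mJ=J(n-m-J)=Q(n-m).\qedhere
\]
\end{proof}

The two lemmas add up to the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:RC}]
\emph{Achievability.} Run Algorithm~\ref{alg:three} with parameter $t$, and use Lemma~\ref{lem:prices} in each of the following cases.

If $\hat w=w_1$ and the best bidder departs in one of the positions $t+1,\dots,n-t$, then all finite prices before her departure equal $w_1$. So the auction is $\alpha_t$-consistent.

If $\hat w<w_2$, consider the event that the second-best bidder is among the first $t$ to depart and the best is not. If $\hat w\ge w_2$, consider the event that the second-best bidder is among the first $n-t$ and the best is not. Each event has probability $\rho_t$. On it, all prices before the best bidder departs are at least $w_2$, and the last of them equals $w_2$. So the auction is $\rho_t$-robust.

Choosing at random between two consecutive values of $t$ gives the segments between these points. For odd $n$, the function $f_n$ is constant on $[0,1/n]$, and $t=\lfloor n/2\rfloor$ covers this range.

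\medskip
\emph{Impossibility.} Take an $\alpha$-consistent and $\rho$-robust auction, fix $H\ge9$, and apply Lemma~\ref{lem:ordinal}. For every $k\in\{0,\dots,n\}$, the set $A$ contains levels that form a twin instance with this $k$. On it, $\Ex{w_2/b_{\lambda_2}}=2-1/H$. Robustness therefore gives $\rho(2-1/H)\le2S_k+2\delta$. As $\rho\le1$, we conclude that
\[
\rho\le S_k+2\delta\quad\text{for all }k,\qquad\text{and also}\qquad\alpha\le B_1-B_0+\delta .
\]
Adding Lemmas~\ref{lem:over} and~\ref{lem:under} and using \eqref{eq:BS}, we find for $1\le m\le n$ that
\[
n(n-1)\Big(S_0+\min_{2\le k\le n}S_k\Big)+mn(B_1-B_0)\le Q(n+m)+Q(n-m).
\]
We substitute the bounds on $\rho$ and $\alpha$ and let $H\to\infty$. This gives
\begin{equation}\label{eq:facet}
2n(n-1)\rho+mn\alpha\le Q(n+m)+Q(n-m).
\end{equation}
The inequality also holds for $m=0$, by Lemma~\ref{lem:over} alone.

Now choose $t\in\{0,\dots,\lceil n/2\rceil-1\}$ with $\alpha_{t+1}\le\alpha\le\alpha_t$, and set $m=n-2t-1\ge0$. The right-hand side of \eqref{eq:facet} is $(n-t)(n-t-1)+t(t+1)$. At $(\alpha_t,\rho_t)$, the left-hand side is $2t(n-t)+m(m+1)$, which is the same number. Moving to $(\alpha_{t+1},\rho_{t+1})$ increases the first term by $2m$ and decreases the second by $2m$. So \eqref{eq:facet} is tight at both points, and it states that $\rho\le f_n(\alpha)$.
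\end{proof}

\section{Selling with a Known Additive Gap}\label{sec:gap}

The instances of Section~\ref{sec:nopred} depend on the seller not knowing the gap between the twins. Suppose that she is given a number $c$ with $w_1-w_2\le c\le w_1$. Every additive gap $w_1-w_k$ with $k\ge2$ qualifies, and $k$ need not be known. As in \citet{BS24}, we use $c$ as a floor. We also use it as a discount, so that the second-best bidder can still buy after the best one has left.

\begin{algorithm}[h]
\caption{Pricing with an Additive Gap}\label{alg:gap}
\begin{algorithmic}
\STATE \textbf{Input:} Gap $c$
\STATE Draw $t\sim\mathrm{Binomial}(n,1/3)$
\STATE For $j<t$: \quad $p_j=\infty$
\STATE For $j\ge t$: \quad $p_j=\max(\BSF(t)-c,\ c)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:gap}
If $w_1-w_2\le c\le w_1$, then Algorithm~\ref{alg:gap} satisfies $\Ex{\Rev}\ge\frac49w_2$.
\end{theorem}

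\begin{proof}
Call the first $t$ bidders to depart the sample. Each value belongs to the sample independently with probability $1/3$. Let $p$ be the price after the sample. By Lemma~\ref{lem:prices}, the revenue is at least $p$ whenever some bidder outside the sample has value at least $p$.

\paragraph{Case 1: $c>w_2$.} With probability $2/3$, the best bidder is outside the sample. Then $p=c\le w_1$, and so $\Ex{\Rev}\ge\frac23w_2$.

\paragraph{Case 2: $c\le w_2$.} Since $w_1-c\le w_2$, we always have $p\le w_2$. The item is thus sold whenever one of the two best bidders is outside the sample. With probability $4/9$ exactly one of them is, and then $p\ge w_2-c$. With probability $4/9$ both are, and then $p\ge c$. Hence $\Ex{\Rev}\ge\frac49(w_2-c)+\frac49c=\frac49w_2$.
\end{proof}

\section{Conclusion and Future Directions}

In the worst case, a seller gains nothing from prices other than the best bid so far and the prediction. This holds for every number of bidders and every level of consistency. The obstacle is uncertainty about the gaps between values, and one known gap is enough to move the ratio from $1/4$ to $4/9$.

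Several questions remain. Our instances rely on Ramsey's theorem and spread their values over an enormous range. How does the optimal ratio behave when the range is bounded? We also do not know whether $4/9$ is the best constant with a known gap. Finally, it would be interesting to determine the optimal revenue ratio when the seller has several items.

\appendix
\section{Proof of Lemma~\ref{lem:prices}}\label{app:prices}

\begin{proof}
Fix the random bits and a priority order on the bidders. Process the reported arrivals and departures one at a time in chronological order. Among simultaneous events, arrivals go first, and remaining ties are broken by priority. After $j$ departures, the current price is $p_j$. After each event, if there is no winner yet, the current price is offered to the present bidders in priority order. The first one whose bid is at least the price becomes the winner.

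For a bidder $i$, let $O_i$ be the set of prices that she would be offered if she declined every offer, and let $\min\emptyset=\infty$. This hypothetical run agrees with the real one until she first accepts. Hence she wins exactly when her bid is at least $\min O_i$. The winner receives the item at her reported departure and pays $\min O_i$, which the auction can compute at that time.

\paragraph{Strategyproofness.} The set $O_i$ does not depend on the bid of $i$, because prices only depend on bidders who have departed. Next, narrowing her reported interval cannot add a price to $O_i$. To see this, note that in the hypothetical run she has no effect on the others until she departs. Her arrival only repeats an offer that all present bidders have declined. So any offer she receives after another bidder's event is also made under the wider interval. The offer she receives at her own later arrival was made to her under the wider interval too, after the most recent event.

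She cannot report an earlier arrival, and reporting a later departure makes the item worthless to her. Her true interval therefore gives the lowest price at which she can usefully win. Bidding her true value is then optimal and gives non-negative utility.

\paragraph{Revenue.} Suppose that bidder $i$ departs in position $j+1$ and has value at least $p_j$. Unless there is already a winner, she is offered $p_j$ before she departs. So the item is sold to some bidder $i'$. If $i'$ departs in position at most $j+1$, then $O_{i'}\subseteq\{p_0,\dots,p_j\}$. If $i'$ departs later, then in her hypothetical run the item goes to $i$ or to someone else before $i$ departs, and the same inclusion holds. In both cases the winner pays at least $\min(p_0,\dots,p_j)$.
\end{proof}

\end{document}
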